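\documentclass[prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathbf{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{All local relations among the duals of a massless gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free massless field has infinitely many dual potentials, obtained by
dualizing full or empty columns of its Young diagram. Results for $p$-forms
and for the graviton have led to the rule that an even number of dualizations
gives locally related potentials, while an odd number does not. We determine
exactly when one dual is a local function of another, for bosonic fields of any
mixed symmetry in any dimension $D\geq3$. A relation with constant coefficients
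exists if and only if the number of dualizations is even and the first Young
diagram is contained in the second. In particular, the known algebraic relations
between different diagrams have no local inverse. When the coefficients may
depend on the coordinates, the answer is governed by a finite set of charges,
which also decide whether a given dual exists globally outside the sources.
Both halves of the parity rule then have exceptions. For example, the exotic
duals of a $p$-form with $1\leq p\leq D-3$, and the double dual graviton for
$D\geq5$, are local functions of the field strength and never require a Dirac string.
\end{abstract}
\maketitle

\section{Introduction}

The source-free Maxwell field can be derived from an electric or from a magnetic
potential. Passing from one to the other requires an integration, and the two
react differently to charges. Outside a monopole only the second one is globally
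defined, while outside an electric charge only the first one is.

For other massless fields there are many more choices. In $D$ dimensions, any
column of height $h$ in the Young diagram of the potential may be replaced by one
of height $D-2-h$ \cite{Hull:2001iu,dMH,BB1,BB2}. This produces the dual
\cite{Hull:2001iu,West} and the double dual \cite{Hull:2001iu} of the graviton.
Applied to empty columns, it produces infinite towers of exotic duals
\cite{RW,BCP,BSW}, which are also the propagating higher level fields of
$E_{11}$ exceptional field theory \cite{BBO}.

In Ref.~\cite{HLL}, Henneaux, Lekeu and Leonard found that the double dual
graviton is, up to a gauge transformation, a product of the graviton with
Minkowski metrics, and they argued that higher spins behave in the same way.
Chatzistavrakidis and Karagiannis \cite{CK} showed that each exotic dual of a
$p$-form is such a product of either the form or its standard dual, and concluded
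that the duals make up two chains of equivalent descriptions. The general rule is
summarized in Ref.~\cite{BL}: potentials that differ by an even number of
dualizations are locally related, and those that differ by an odd number are not.
These works construct particular relations, without deciding which other ones
exist. It was already noticed in \cite{HLL}, for instance, that taking a trace of
the double dual does not give back the graviton.

Here we ask the general question. Given two duals of an arbitrary bosonic massless
field, when is the second a local function of the first? There are two natural
notions of locality, and we answer the question for both.

In Sec.~\ref{sec2} we treat differential operators of any order with constant
coefficients. The answer is the partial order \eqref{result1}. The relations of
\cite{HLL,CK} are instances of it, and they cannot be inverted when they change the
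diagram. In Sec.~\ref{sec3} we work on an arbitrary open subset of Minkowski space,
such as the complement of a set of sources. We prove a global Poincar\'e lemma for
every Young diagram and find in \eqref{result2} the charges that obstruct each dual.
This gives the classification \eqref{result3} for operators with arbitrary
coefficients. Sec.~\ref{sec4} contains our conclusions.

\section{Algebraic vs.\ Non-algebraic Duality}\label{sec2}

We describe tensors with $N$ antisymmetric sets of indices, or slots, as functions of
$x^\mu$ and of odd variables $\theta_i^\mu$, $i=1,\dots,N$, following
\cite{dMH,BB1,ChKS}. We let all these variables anticommute, which only changes some
signs. With $\bar\theta_{i\mu}=\partial/\partial\theta_i^\mu$, we define
\be
\begin{gathered}
\dd_i=\theta_i\cdot\partial\,,\qquad \dd_i^\dagger=\bar\theta_i\cdot\partial\,,\qquad
x_i=\theta_i\cdot x\,,\qquad \iota_i=\bar\theta_i\cdot x\,,\qquad t=x\cdot\partial\,,\\
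E_{ij}=\theta_i\cdot\bar\theta_j\,,\qquad \eta_{ij}=\theta_i\cdot\theta_j\,,\qquad
\tr_{ij}=\bar\theta_i\cdot\bar\theta_j\,,\qquad \DD=\dd_N\cdots\dd_1\,.
\end{gathered}
\ee
The operators $E$, $\eta$ and $\tr$ generate the algebra $so(N,N)$ that is Howe dual
to the Lorentz group \cite{Howe}, and $E_{ii}$ measures the degree in slot $i$.
We will use the relations
\be\label{alg}
\begin{gathered}
\{\dd_i,\iota_j\}=E_{ij}+\delta_{ij}t\,,\qquad \{\dd_i,x_j\}=\eta_{ij}\,,\qquad
\{\dd_i,\dd_j^\dagger\}=\delta_{ij}\Box\,,\\
[E_{ij},\dd_l]=\delta_{jl}\dd_i\,,\qquad [E_{ij},\iota_l]=-\delta_{il}\iota_j\,,\qquad
[t,\dd_i]=-\dd_i\,,\qquad [t,\iota_i]=\iota_i\,,\\
[\eta_{ij},\iota_l]=\delta_{jl}x_i-\delta_{il}x_j\,,\qquad
[\tr_{ij},\dd_l]=\delta_{jl}\dd_i^\dagger-\delta_{il}\dd_j^\dagger\,.
\end{gathered}
\ee
Up to degree-dependent signs, the Hodge star $\ast_i$ exchanges $\theta_i$ with
$\bar\theta_i$ and commutes with the variables of the other slots. The transposition
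$\top_{ij}$ exchanges two slots. The symbol $\propto$ means equality up to a
non-zero constant.

A tensor of non-increasing degrees is $GL(D)$-irreducible when it is annihilated by
the raising operators $E_{ij}$, $i<j$. In the scalar product for which the monomials in
$\theta$ are orthonormal, $E_{ji}$ is the adjoint of $E_{ij}$. Hence the kernel of the
orthogonal projector $\PP$ on irreducible tensors is the sum of the images of the
lowering operators $E_{ij}$, $i>j$. Since $\DD$ commutes with all $E_{ij}$, $i\neq j$,
it commutes with $\PP$.

\subsection{The dual fields}\label{sec2a}

Let $n=D-2\geq1$. We fix a Young diagram by its column heights,
\be
\lambda=[h_1,\dots,h_N]\,,\qquad n/2\geq h_1\geq\dots\geq h_N\geq0\,.
\ee
Every tensor representation of the little group $O(n)$ has this form, possibly after
dualizing its first column. By a \emph{solution} we mean a smooth irreducible tensor
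$K$ of degrees $h_i+1$ such that
\be\label{eom}
\dd_iK=0\,,\qquad \dd_i^\dagger K=0\,,\qquad \tr_{ij}K=0
\ee
for all $i,j$. These are the Bianchi identities and field equations of the massless
field in terms of its curvature \cite{dMH,BB2}. Empty columns are allowed, and appending
one replaces the curvature by its gradient. As in \cite{CK}, this is how we compare
potentials with different numbers of columns. Thus a $p$-form with field strength $F$
has $K=\dd_N\cdots\dd_2F$.

For $I\subset\{1,\dots,N\}$, let $K_I$ be the tensor $\prod_{i\in I}\ast_iK$ with its
slots put in order of non-increasing degree. We write these degrees as $y_j+1$ and define
the diagram and the parity of the dual by
\be
Y=[y_1,\dots,y_N]\,,\qquad \epsilon=(-1)^{|I|}\,.
\ee
Primed symbols will refer to a second subset $I'$. Two duals play a special role, namely
$K^+=K$ and $K^-=\ast_1K$, with diagrams
\be
\lambda^+=[h_1,h_2,\dots,h_N]\,,\qquad \lambda^-=[n-h_1,h_2,\dots,h_N]\,.
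\ee
Dualization never shortens a column of $\lambda$, and it produces a column of height at
least $n-h_1$. Therefore $\lambda^\epsilon\subset Y$.

Each tensor $\omega=K_I$, with degrees $a_i$, satisfies for $i\neq j$
\be\label{ext}
E_{ij}\omega=0\ \ \text{if}\ a_i\geq a_j\,,\qquad
\tr_{ij}\omega=0\ \ \text{if}\ a_i+a_j\leq D\,,\qquad
\eta_{ij}\omega=0\ \ \text{if}\ a_i+a_j\geq D\,.
\ee
Indeed, Hodge stars and transpositions permute these conditions, so it is enough to check
them for $K$. There, only the cases $a_i=a_j$ and $a_i+a_j=D$ go beyond the definition of
a solution. The pairs $(E_{ij},E_{ji})$ and $(\eta_{ij},\tr_{ji})$ generate $sl(2)$
algebras, under which $K$ has the weights $a_i-a_j$ and $a_i+a_j-D$. In a
finite-dimensional representation, a vector of weight zero that is annihilated by one
ladder operator is invariant, and this proves \eqref{ext}. Two consequences are
\begin{align}
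\top_{ij}\,\omega&=\pm\omega &&\text{if } a_i=a_j\,,\label{swap}\\
\ast_i\ast_j\omega&\propto\top_{ij}\,\eta_{ij}^{\,D-a_i-a_j}\omega
&&\text{if } a_i+a_j\leq D\,.\label{weil}
\end{align}
The first one follows from invariance under $(\theta_i,\theta_j)\to(\theta_j,-\theta_i)$.
The second one is the known identity for the double dual of a tensor with
$\tr_{ij}\omega=0$, on which the relations of \cite{HLL,CK} are based; see also \cite{ChKS}.

By \eqref{eom} and \eqref{ext}, $K_I$ is irreducible and closed in all slots. A \emph{dual
potential} is an irreducible tensor $\phi_I$ of type $Y$ with
\be
\DD\phi_I=K_I\,.
\ee
We call $\phi_{I'}$ a \emph{local function} of $\phi_I$ if there is a linear differential
operator $L$ such that
\be\label{local}
\DD\phi=K_I\quad\Longrightarrow\quad\DD L\phi=K_{I'}
\ee
for every solution $K$ on any open set and every irreducible $\phi$. Only curvatures
appear in \eqref{local}, so the relation is required to hold only on-shell and up to gauge
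transformations. We do not assume that $L$ is Lorentz covariant.

Our first result is the following:
\be\label{result1}
\boxed{\ \phi_{I'}\text{ is a local function of }\phi_I\text{ with constant coefficients}
\iff \epsilon=\epsilon'\ \text{ and }\ Y\subset Y'.\ }
\ee
Moreover, $L$ can then be chosen algebraic. We prove the two implications in turn.

\subsection{Algebraic relations}\label{sec2b}

By \eqref{swap}, $K_I$ depends up to a sign only on the list $p_1\leq\dots\leq p_r$ of the
heights $h_i$, $i\in I$. By \eqref{swap} and \eqref{weil}, two entries equal to $n/2$ can be
deleted from this list, so we assume that there is at most one. The other entries
correspond to the columns of $Y$ that are taller than $n/2$, through $y_a=n-p_a$. Let
$p'_1\leq\dots\leq p'_{r'}$ be the analogous list for $I'$.

Suppose that $\epsilon=\epsilon'$ and $Y\subset Y'$. If $p_a<n/2$, then
$y'_a\geq n-p_a>n/2$, so that $a\leq r'$ and $p'_a\leq p_a$. This gives $r'\geq r-1$, and
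then $r'\geq r$ because $r'-r$ is even. Thus $p'_a\leq p_a$ for all $a\leq r$.

We now turn the first list into the second. For $a=1,\dots,r$ in this order, we replace
$p_a$ by $p'_a$. If $p'_a<p_a$, an undualized column of height $p'_a$ is available, since the
only ones in use are among $p'_1,\dots,p'_{a-1}$. The replacement applies Hodge stars to two
slots of degrees $D-p_a-1$ and $p'_a+1$. After that we add the remaining $r'-r$ entries in
pairs, each time dualizing two slots of degree at most $D/2$. At every step the two degrees
sum to at most $D$, so \eqref{weil} applies. It follows that $K_{I'}\propto\sigma\mu K_I$,
where $\mu$ is a monomial in the $\eta_{ij}$ and $\sigma$ permutes the slots. The operator
$\DD$ commutes with $\mu$ and $\PP$, and with $\sigma$ up to a sign. Therefore
\be\label{algrel}
\phi_{I'}\propto\PP\,\sigma\mu\,\phi_I
\ee
is a potential for $K_{I'}$. When $Y=Y'$ the monomial is trivial, so a dual is determined
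by the pair $(Y,\epsilon)$.

\subsection{Absence of further relations}\label{sec2c}

Conversely, let $L(\partial)$ have constant coefficients and obey \eqref{local}. Write
$K_{I'}=HK_I$, where the invertible map $H$ is a product of Hodge stars and transpositions.
It commutes with proper Lorentz transformations, while for a reflection $g$
\be\label{refl}
Hg=\epsilon\epsilon'\,gH\,.
\ee

We test $L$ on complex plane waves. For non-zero $k\in V=\mathbb C^D$ and a constant
irreducible tensor $f$ of type $Y$, one has $\DD(e^{k\cdot x}f)=e^{k\cdot x}\,\kk f$ with
$\kk=(k\cdot\theta_N)\cdots(k\cdot\theta_1)$. We call $(k,f)$ admissible if this is the
curvature $K_I$ of a solution. Admissibility is an algebraic condition, invariant under
$O(D,\mathbb C)$ and under rescalings of $k$.

Every pair with $\kk f=0$ is admissible, whether or not $k$ is null. There are also
admissible pairs with $\kk f\neq0$. Since $h_1+1\leq D/2$, we can choose independent vectors
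$k,e^1,\dots,e^{h_1}$ that span a totally null subspace. Then
$K=e^{k\cdot x}\,\kk\prod_l(e^1\cdot\theta_l)\cdots(e^{h_l}\cdot\theta_l)$ is a non-zero
solution. Its dual $K_I$ is annihilated by every $k\cdot\theta_l$, so it has the form
$e^{k\cdot x}\,\kk f$, and we may replace $f$ by $\PP f$.

For admissible pairs, \eqref{local} gives $\kk L(k)f=H\kk f$. Rescaling $k$ and comparing
powers of the scale, we see that the algebraic part $L_0=L(0)$ already satisfies
\be\label{L0}
\kk L_0f=H\kk f\,.
\ee
The linear maps obeying \eqref{L0} form an affine space that is preserved by
$SO(D,\mathbb C)$. After averaging over the compact group $SO(D)$, we may assume that $L_0$
is invariant.

Let $S_Y$ be the Schur functor of the diagram $Y$, and let $Q$ be the bundle over the
projective space of $V$ with fibre $V/\mathbb Ck$. The kernel of $f\mapsto\kk f$ is the kernel of
the surjection $S_YV\to S_Y(V/\mathbb Ck)$. By \eqref{L0}, $\kk f=0$ implies $\kk L_0f=0$. Hence
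$\kk f\mapsto\kk L_0f$ defines an $SO(D)$-invariant holomorphic section $\ell$ of
\be
\mathrm{Hom}(S_YQ,S_{Y'}Q)=\bigoplus_\nu S_\nu Q\,.
\ee
The sum runs, with multiplicities, over the highest weights $\nu_1\geq\dots\geq\nu_{D-1}$ of
$GL(D-1)$ for which $S_{Y'}$ occurs in $S_Y\otimes S_\nu$. The section $\ell$ is not zero,
because it agrees with $H$ on admissible pairs.

The Borel--Weil theorem states that the space of holomorphic sections of $S_\nu Q$ is
$S_\nu V$ if $\nu_{D-1}\geq0$, and is zero otherwise \cite{Weyman}. Thus $\ell$ has
components only along those $\nu$ that are Young diagrams, with at most $D-1$ rows. At least
one such $\nu$ must occur, and the Littlewood--Richardson rule gives $Y\subset Y'$.

Finally, an $SO(D)$-invariant tensor is a sum of products of metrics, and of such products
times one Levi-Civita symbol. Terms of the second kind are antisymmetric in $D$ indices, so
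they have no component in $S_\nu V$ when $\nu$ has fewer than $D$ rows. Therefore $\ell$ is also
invariant under reflections. On an admissible pair with $\kk f\neq0$ this means
$Hg\,\kk f=gH\kk f$, and \eqref{refl} gives $\epsilon=\epsilon'$. This completes the proof of
\eqref{result1}.

\section{Sources and general local relations}\label{sec3}

We now let $K$ be a solution on an arbitrary open subset $M$ of Minkowski space, with any
electric or magnetic sources lying outside $M$. Which of the dual potentials exist on all
of $M$?

The constructions in Secs.~\ref{sec3a} and \ref{sec3b} use only linear differential operators
with polynomial coefficients, which do not depend on $M$ or on the solution. We call
the resulting expressions local. A tensor $X$ with $\dd_jX=0$ is regarded as a collection of
closed forms in slot $j$, labelled by the indices of the other slots. We call $X$
\emph{trivial} if it has a primitive that is local in the curvature. We call two closed forms
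\emph{equivalent} if each has a primitive that is local in the curvature and in an arbitrary
primitive of the other. If $X$ has degree $a$ in slot $j$, then \eqref{alg} gives
\be\label{cartan}
(t+a)X=\dd_j\iota_jX\,,\qquad \dd_lX=-\dd_jE_{lj}X\quad(l\neq j)\,.
\ee
For a set $A$ of slots, $\iota_A$ and $\dd_A$ denote the corresponding ordered products.

\subsection{A global Poincar\'e lemma}\label{sec3a}

No field equations are needed in this subsection. Let $R$ be any irreducible tensor on $M$,
of degrees $y_j+1\geq1$, that is closed in all slots. The same is then true of $tR$. We define
\be
J_j[R]=\iota_{j+1}\cdots\iota_NR\,,\qquad c_j=y_j+1+N-j\,,
\ee
so that $J_N[R]=R$ and $c_1>c_2>\dots>c_N$. For $1\leq j\leq N$ we have $\dd_jJ_j=0$, because
moving $\dd_j$ to the right produces only raising operators, which annihilate $R$.

We claim that \emph{$R$ has an irreducible potential on $M$ if and only if each of the $N$
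currents $J_j[R]$ is $\dd_j$-exact on $M$.} More precisely, if $\dd_j\alpha_j=J_j[R]$, then
\be\label{poincare}
R=\DD\phi\,,\qquad
\phi=\PP\sum_{j=1}^N\frac{\iota_1\cdots\iota_{j-1}\,\alpha_j}{\prod_{l\neq j}(c_l-c_j)}\,,
\ee
and conversely the $\alpha_j$ can be chosen local in $\phi$. On $\mathbb R^D$ the existence of
$\phi$ is the generalized Poincar\'e lemma of \cite{DVH,BB1}. For the diagram $[1,1]$ the global
criterion is classical, and is described by the Calabi complex \cite{Khavkine}.

Suppose first that $R=\DD\phi$, and set $\chi=\dd_{j-1}\cdots\dd_1\phi$. For
$A\subset\{j+1,\dots,N\}$ let $Z_A=\iota_A\dd_A\dd_j\chi$. Since $E_{jl}\chi=0$ for $l>j$, we have
$E_{jl}\dd_A\chi=\pm\dd_{A\setminus l}\dd_j\chi$ for $l\in A$, and so
\be
\dd_j(\iota_A\dd_A\chi)=\pm Z_A+\sum_{l\in A}\pm Z_{A\setminus l}\,.
\ee
By induction on $|A|$, each $Z_A$ has a primitive that is local in $\phi$. For the largest $A$
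one has $Z_A=\pm J_j[R]$.

For the other direction, the first identity in \eqref{cartan} gives
\be\label{descent}
\dd_jJ_{j-1}[R]=J_j[(t+c_j)R]\,,\qquad 1\leq j\leq N\,.
\ee
Iterating it, we obtain
\be\label{capelli}
\dd_N\cdots\dd_{j+1}J_j[R]=\prod_{l>j}(t+c_l)\,R\,,\qquad 0\leq j\leq N\,,
\ee
which for $j=0$ is an identity of Capelli type \cite{Howe}. Now fix $j$ and assume only that
$\dd_j\alpha_j=J_j[R]$. For $i\leq j$ set
\be
\gamma_i=\iota_i\cdots\iota_{j-1}\alpha_j\,,\qquad G_i=\dd_N\cdots\dd_i\,\gamma_i\,.
\ee
The tensor $G_j$ is given by \eqref{capelli}. For $i<j$, the tensor $\gamma_{i+1}$ has degree $y_i+1$
in slot $i$, so that $\dd_i\gamma_i=(t+y_i+1-\iota_i\dd_i)\gamma_{i+1}$. We apply
$\dd_N\cdots\dd_{i+1}$ and move $t$ and $\iota_i$ to the left. The operators $E_{li}$ that arise
commute with $\dd_{i+1},\dots,\dd_N$, and we find
\be
G_i=(t+c_i)G_{i+1}-\iota_i\dd_iG_{i+1}+\sum_{l>i}E_{li}(\cdots)\,.
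\ee
It follows by downward induction on $i$ that
\be
G_i=\prod_{l\geq i,\ l\neq j}(t+c_l)\,R+\sum_{l>m\geq i}E_{lm}(\cdots)\,.
\ee
Here we used that $\dd_i$ annihilates any polynomial in $t$ applied to $R$, and that $E_{lm}$
with $l>m>i$ commutes with $t$, $\iota_i$ and $\dd_i$. Projecting the case $i=1$ gives
\be\label{partial}
\DD\,\PP\,\iota_1\cdots\iota_{j-1}\alpha_j=\prod_{l\neq j}(t+c_l)\,R\,.
\ee
The numbers $c_l$ are distinct, so Lagrange interpolation gives
$\sum_j\prod_{l\neq j}\frac{t+c_l}{c_l-c_j}=1$. This proves \eqref{poincare}.

\subsection{The charges that obstruct a dual field}\label{sec3b}

The lemma assigns $N$ currents to each of the $2^N$ curvatures $K_I$. We will show that all of
them reduce to the $N+1$ basic currents
\be\label{basic}
\mathcal J_+=J_1[K^+]\,,\qquad \mathcal J_-=J_1[K^-]\,,\qquad
\mathcal J_j=J_j[K]\quad(2\leq j\leq N)\,,
\ee
whose de Rham classes on $M$ we call the \emph{charges}. For the graviton, $\mathcal J_+$ and
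$\mathcal J_2$ are the magnetic two-form currents and $\mathcal J_-$ measures the linear momentum.
Such currents, and their role for the dual graviton, have been studied in
\cite{BCM,HHJM,Hull:2023,HLH}.

The charges relevant for $\phi_I$ are labelled by the columns in which $Y$ agrees with the
smallest diagram of the same parity,
\be\label{S}
S_I=\{\,j\geq2:\ y_j=h_j\,\}\ \cup\
\begin{cases}\{\epsilon\}&\text{if } y_1=\lambda_1^\epsilon\,,\\
\varnothing&\text{otherwise.}\end{cases}
\ee
We claim that \emph{$J_j[K_I]$ is trivial if $y_j>\lambda^\epsilon_j$, and is equivalent to the
corresponding basic current if $y_j=\lambda^\epsilon_j$.} Together with Sec.~\ref{sec3a}, this
gives our second result:
\be\label{result2}
\boxed{\ \phi_I\text{ exists on }M\iff
\mathcal J_\kappa\text{ is exact on }M\text{ for every }\kappa\in S_I\,.\ }
\ee

We begin with an auxiliary statement. Let $R$ be as in Sec.~\ref{sec3a}, let
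$A\subset\{i+1,\dots,N\}$, and put $j=N-|A|\geq i$. Then $\iota_AR$ is closed in slot $i$, and
\be\label{shift}
\iota_AR\ \text{ is trivial if } y_i>y_j\,,\quad\text{and is equivalent to } J_j[R]
\text{ if } y_i=y_j\,.
\ee
To see this, take $l>i$ with $l\notin A$. Let $b$ be the number of elements $m\in A$ with $m<l$,
and let $\iota_{A(m\to l)}$ be $\iota_A$ with the factor $\iota_m$ replaced by $\iota_l$. Using
$E_{lm}R=0$ for $m>l$ and $[E_{lm},\iota_{A(m\to l)}]=-\iota_A$, we compute
\be
\dd_l\,\iota_l\iota_AR=(t+y_l+1-b)\,\iota_AR-\sum_{m\in A,\ m<l}E_{lm}\,\iota_{A(m\to l)}R\,.
\ee
By \eqref{cartan}, the left-hand side is trivial in slot $i$, and so is $(t+y_i+1)\iota_AR$. Hence
\be\label{reduce}
(y_l-y_i-b)\,\iota_AR-\sum_{m\in A,\ m<l}E_{lm}\,\iota_{A(m\to l)}R\quad\text{is trivial.}
\ee
If $A$ differs from $A_0=\{j+1,\dots,N\}$, we can choose $l$ with $b>0$. The first coefficient is
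then negative, and \eqref{reduce} expresses $\iota_AR$ through sets with a larger sum of elements.
Repeating this, we write $\iota_AR$, up to a trivial form, as a constant operator that commutes with
$\dd_i$ applied to $\iota_{A_0}R$. Conversely, $\iota_{A_0}R$ is obtained from $\iota_AR$ by repeated
use of $\iota_{A(m\to l)}R=-E_{ml}\iota_AR$, $m<l$. Thus the two forms are equivalent. If
$y_i>y_j$, then \eqref{reduce} with $A=A_0$ and $l=j$ shows that $\iota_{A_0}R$ is trivial. If
$y_i=y_j$, then either $i=j$, or $\top_{ij}R=\pm R$ and $\top_{ij}$ maps $\iota_{A_0}R$ to $\pm J_j[R]$,
regarded as a form in slot $j$. This proves \eqref{shift}.

We can now prove the claim for $j\geq2$, by induction on the number of columns of $Y$ that are taller
than $n/2$. If there are none, then $Y=\lambda$ and $K_I\propto K^\epsilon$, and the claim follows from
$J_j[K^-]=\pm\ast_1J_j[K]$. Otherwise we dualize the first slot of $K_I$ and move it to its proper
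place, keeping the order of the other slots. This gives a dual $K_{I'}$ with one tall column fewer.
The same operation maps $J_j[K_I]$ to $\pm\iota_AK_{I'}$, regarded as a form in some slot $i$, where
$y'_i=y_j$, $A\subset\{i+1,\dots,N\}$ and $|A|=N-j$. We apply \eqref{shift}. If $y_j>y'_j$, the current is
trivial, and $y_j>h_j$ because $y'_j\geq h_j$. If $y_j=y'_j$, the current is equivalent to
$J_j[K_{I'}]$ and the induction hypothesis applies.

It remains to treat $j=1$. Let $c_1=y_1+N$, and let $c^\epsilon_l$ be the numbers $c_l$ for the diagram
$\lambda^\epsilon$, so that $c_1\geq c^\epsilon_1>c^\epsilon_2>\cdots$. Suppose that $u(t)K^\epsilon$ has a
potential $\psi$ for some polynomial $u$. Since $u(t)K$ is a solution, \eqref{algrel} provides a
potential for $u(t)K_I$. Therefore $J_1[u(t)K_I]$ has a primitive that is local in $\psi$. By
\eqref{descent}, this current differs from $u(-c_1)J_1[K_I]$ by a trivial form.

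If $y_1>\lambda_1^\epsilon$, we take $u=\prod_l(t+c_l^\epsilon)$ and $\psi=\PP J_0[K^\epsilon]$, as allowed by
\eqref{capelli}. Then $u(-c_1)\neq0$, so $J_1[K_I]$ is trivial. If $y_1=\lambda_1^\epsilon$ and
$\dd_1\alpha_1=\mathcal J_\epsilon$, we take $u=\prod_{l>1}(t+c_l^\epsilon)$ and $\psi=\PP\alpha_1$, as allowed by
\eqref{partial}. Again $u(-c_1)\neq0$, so we obtain a primitive of $J_1[K_I]$.

For the converse in the case $y_1=\lambda_1^\epsilon$, note that $K_I\propto K^\epsilon$ if $y_1\leq n/2$.
Otherwise $\epsilon=-1$ and $y_1=n-h_1$, so $I$ consists of an odd number of columns, all of height $h_1$.
If there is more than one, let $l,m\geq2$ be the slots of two of them. Then $\eta_{lm}K_I=0$ by \eqref{ext},
and $[\eta_{lm},[\eta_{lm},\iota_l\iota_m]]=2x_lx_m$ by \eqref{alg}. It follows that
\be
\ast_l\ast_m\eta_{lm}^2\,J_1[K_I]=\pm2\,\iota_2\cdots\iota_N\ast_l\ast_mK_I\,.
\ee
Up to a permutation of the slots $2,\dots,N$, the right-hand side is the first current of a dual with two
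fewer dualized columns. Repeating this step, we turn a primitive of $J_1[K_I]$ into one of $\mathcal J_-$.
The claim and \eqref{result2} are proved.

\subsection{Independence of the charges}\label{sec3c}

Next we show that no condition in \eqref{result2} is redundant: \emph{for each of the $N+1$ charges
there is a solution on some $M$ that carries this charge and none of the others.}

We need a way of detecting a charge. Let $\Psi$ be irreducible, of degrees
$(y_1+1,\dots,y_j+1,y_{j+1},\dots,y_N)$, and closed in its first $j$ slots. Then
$\Psi_l=\dd_l\cdots\dd_{j+1}\Psi$ is irreducible and closed in its first $l$ slots. Put $R=\Psi_N$. The forms
$X_l=\iota_{j+1}\cdots\iota_l\Psi_l$ are $\dd_j$-closed, with $X_j=\Psi$ and $X_N=J_j[R]$. Moving $\dd_l$ to the
left in $X_l$ gives
\be
X_l=(t+y_l-l+j+1)X_{l-1}\pm\dd_l\,\iota_{j+1}\cdots\iota_l\Psi_{l-1}+\sum_{j<m<l}E_{lm}(\cdots)\,.
\ee
We integrate slot $j$ over a $(y_j+1)$-cycle. By \eqref{cartan}, the second term drops out and $t$ can be
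replaced by $-y_j-1$. The first coefficient becomes $c_l-c_j$, and hence
\be\label{period}
\oint J_j[R]=\prod_{l>j}(c_l-c_j)\oint\Psi+\sum_{l>m>j}E_{lm}(\cdots)\,.
\ee
The constant tensor $\oint\Psi$ is annihilated by $E_{ml}$ for $l>m>j$, so it is orthogonal to the last
sum. Thus a non-zero period of $\Psi$ implies a non-zero period of $J_j[R]$.

Since $2h_1\leq D-2$, we can introduce the functions $z_0,\dots,z_{h_1}$ given by
\be
z_0=x^1+ix^2\,,\qquad z_1=x^0+x^3\,,\qquad z_a=x^{2a}+ix^{2a+1}\quad(a\geq2)\,.
\ee
Their gradients are null and mutually orthogonal. Let $\rho$ be a smooth function with unit integral and
compact support in $(-1,1)$, and set
\be
f=\prod_{l=1}^N(\dd_lz_1)\cdots(\dd_lz_{h_l})\,,\qquad g_0=1\,,\qquad
g_h=\frac{\rho(z_1)}{z_2\cdots z_h}\quad(h\geq1)\,.
\ee
The solutions below are complex. At the end we take the real or the imaginary part, whichever has a
non-zero charge.

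For $\mathcal J_-$, put $h=h_1$ and let $w$ denote the $D-2h$ coordinates that do not occur in
$z_1,\dots,z_h$. Let $G(w)$ solve $\Box G=\varsigma$, where $\varsigma(w)$ is smooth, has unit integral and has
compact support in the open unit ball. We take
\be
K=\DD\phi\,,\qquad \phi=g_h\,G\,f\,.
\ee
For $h=0$ we remove the support of $\varsigma$ from spacetime. For $h\geq1$ we remove the points with
$z_1\in\mathrm{supp}\,\rho$ at which $w\in\mathrm{supp}\,\varsigma$ or $z_2\cdots z_h=0$. On the remaining set $\phi$ is
smooth, irreducible, traceless, divergence-free and annihilated by $\Box$, so $K$ is a solution by
\eqref{alg}. Since $\phi$ is globally defined, all charges other than that of $\mathcal J_-$ vanish.

We have $K^-=\pm\dd_N\cdots\dd_2\Psi$ with $\Psi=\ast_1\dd_1\phi$. This tensor is $\dd_1$-closed and irreducible,
because $\dd_1^\dagger\dd_1\phi=0$ and $\tr_{1l}\dd_1\phi=0$. As a form in slot 1, it equals
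$g_h\,\dd z_1\cdots\dd z_h\ast_w\dd G$ times a non-zero constant tensor. For $h=0$ its integral over the sphere
$|w|=1$ is non-zero. For $h\geq1$ we use the cycle
\be\label{cycle}
\partial\{|z_1|\leq1,\ |w|\leq1\}\times\{|z_2|=\dots=|z_h|=1\}
\ee
at $x^0=0$. The faces $z_1=\pm1$ do not contribute, and the integral of the form is $\pm(2\pi i)^{h-1}$.
By \eqref{period}, $\mathcal J_-$ is not exact.

For the currents $J_j[K]$, $1\leq j\leq N$, put $h=h_j$ and take
\be
K=\dd_N\cdots\dd_{j+1}\Psi\,,\qquad \Psi=\frac{g_h}{z_0}\,(\dd_1z_0)\cdots(\dd_jz_0)\,f\,,
\ee
on the open set where $g_h/z_0$ is smooth. For $h\geq1$ this set includes all points with
$z_1\notin\mathrm{supp}\,\rho$, where the function is set to zero. The sets of differentials in successive slots
are nested, so $\Psi$ is irreducible. Each of the first $j$ slots contains $\dd z_0,\dots,\dd z_h$, so $\Psi$ is
closed in these slots. All traces and divergences of $K$ vanish, since it involves only the $z_a$ and their
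differentials. Thus $K$ is a solution. For $h=0$, $\Psi$ has a non-zero period on the circle $|z_0|=1$. For
$h\geq1$, it has one on the cycle \eqref{cycle} with $w$ replaced by $z_0$. Hence $J_j[K]$ is not exact.

It remains to remove the other charges of this solution. By \eqref{descent}, replacing $K$ by $u(t)K$
multiplies the charges of $\mathcal J_-,\mathcal J_+,\mathcal J_2,\dots,\mathcal J_N$ by the values of $u(-c)$ at
\be
c_1^-\geq c_1^+>c_2^+>\dots>c_N^+\,.
\ee
A suitable polynomial $u$ therefore isolates the desired charge, except for $\mathcal J_+$ when $h_1=n/2$. In
that case $K\mapsto\ast_1K$ maps solutions to solutions, exchanges $\mathcal J_+$ with $\mathcal J_-$ up to a sign,
and preserves the exactness of the other currents. We then apply it to the solution found for $\mathcal J_-$.

\subsection{Local relations with arbitrary coefficients}\label{sec3d}

The classification now follows. Suppose that $S_{I'}\subset S_I$. From $\phi_I$ we obtain locally the
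curvature and primitives of all $J_j[K_I]$. Sec.~\ref{sec3b} turns these into primitives of the basic
currents in $S_I$, and then into primitives of all $J_j[K_{I'}]$. Finally \eqref{poincare} gives
$\phi_{I'}$. Suppose instead that some $\kappa$ lies in $S_{I'}$ but not in $S_I$. For the solution that carries
only this charge, $\phi_I$ exists on $M$ and $\phi_{I'}$ does not, so no operator can satisfy \eqref{local}.
We conclude that
\be\label{result3}
\boxed{\ \phi_{I'}\text{ is a local function of }\phi_I\text{ with smooth coefficients}
\iff S_{I'}\subset S_I\,.\ }
\ee
When the operator exists, it can be chosen Lorentz covariant about the origin and with polynomial
coefficients. Shifting the origin changes its output by a tensor of zero curvature. The same argument shows
that $\phi_I$ is a local function of the curvature alone if and only if $S_I=\varnothing$, and that these are
exactly the potentials that exist for every solution on every $M$.

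Consider a $p$-form with $1\leq p\leq n/2$. As in \cite{CK}, let $A^{(0)}$ be the form and $B^{(0)}$ its standard
dual, and let $A^{(m)}$ and $B^{(m)}$ be the even and odd duals with $m$ columns of height $D-2$. For $m\geq1$ and
$N=m+1$, no column agrees with that of $\lambda^\pm$, so $S_I=\varnothing$. For larger $N$, the set $S_I$ consists
of the empty columns. Our results for these fields are summarized by the diagram
\be
\begin{tikzcd}
A^{(0)}\arrow[r] & A^{(1)}\arrow[r]\arrow[d,dashed,leftrightarrow]
& A^{(2)}\arrow[r]\arrow[d,dashed,leftrightarrow] & \cdots\\
B^{(0)}\arrow[r] & B^{(1)}\arrow[r] & B^{(2)}\arrow[r] & \cdots
\end{tikzcd}
\ee
The solid arrows are the algebraic relations of \cite{CK}. The dashed arrows are local relations that
necessarily involve the coordinates. One field is a local function of another exactly when a directed path
leads to it.

The simplest of the new relations can be checked in one line. If $F$ is the field strength of the $p$-form
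and $K$ is the linearized Riemann tensor, then \eqref{alg} gives
\be
\dd_2\dd_1(x_2F)=\eta_{12}\,\dd_2F\,,\qquad \dd_2\dd_1\big((x\cdot x)K\big)=2\,\eta_{21}K\,,
\ee
and the first identity holds for $\ast F$ as well. Comparing with \eqref{weil}, we find for the first exotic
duals, and for the double dual graviton $\hat h$ in $D\geq5$,
\be\label{explicit}
A^{(1)}\propto\PP\,\eta_{12}^{\,D-p-3}x_2F\,,\qquad
B^{(1)}\propto\PP\,\eta_{12}^{\,p-1}x_2\ast F\,,\qquad
\hat h\propto(x\cdot x)\,\eta_{12}^{\,D-5}K\,.
\ee
Note that $B^{(1)}$ arises from $A^{(0)}$ by a single dualization, and is nevertheless a first order local
function of it. In four dimensions the first formula reads
$A^{(1)}_{\mu\nu|\rho}\propto F_{\mu\nu}x_\rho-F_{[\mu\nu}x_{\rho]}$. Outside a dyon this potential is smooth,
although neither of the two vector potentials exists globally.

Further examples of \eqref{S} are listed below, with $N$ equal to the number of columns shown:
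\be
\begin{array}{c|cccc}
\text{graviton, }D\geq5&[1,1]&[D-3,1]&[D-3,D-3]&[D-2,1,1]\\
S_I&\{+,2\}&\{-,2\}&\varnothing&\{2\}\\ \hline
\text{spin 3, }D=5&[1,1,1]&[2,1,1]&[2,2,1]&[2,2,2]\\
S_I&\{+,2,3\}&\{-,2,3\}&\{3\}&\{-\}
\end{array}
\ee
Thus for $D\geq5$ no differential operator recovers the graviton from its double dual. For spin 3, the double
dual $[2,2,1]$ is a local function of the single dual $[2,1,1]$, but not of the curvature alone. An even number
of dualizations may also give no local relation in either direction. For spin 3 in five dimensions and $N=4$,
the duals $[2,2,2,0]$ and $[3,1,1,1]$ are both odd, but their sets are $\{-,4\}$ and $\{2,3\}$.

\section{Conclusions}\label{sec4}

We have determined when one dual potential of a free bosonic massless field is a local function of another,
for every Young diagram and every $D\geq3$. With constant coefficients the duals fall into two families, as
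anticipated in \cite{HLL,CK,BL}, but each family is a partially ordered set rather than an equivalence class. It
is ordered by inclusion of diagrams, and its smallest element is the original field or its standard dual.

With general coefficients, the relevant information about a dual is the set \eqref{S} of charges that obstruct it.
There are $N+1$ independent charges for all $2^N$ dualizations together. For $p$-forms with $1\leq p\leq D-3$ this
agrees with the conclusion of \cite{CK} that exotic duals bring no new sources. It also shows that they are not
equivalent to the standard potentials, since no electric or magnetic flux obstructs them.

Our analysis is on-shell and concerns free fields on open subsets of Minkowski space. The formulas of
Sec.~\ref{sec3} use single-valued Cartesian coordinates, so they do not apply as they stand to toroidal
compactifications, which are the natural setting for exotic branes. Extending \eqref{result2} to that case, and to
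the extra fields of the parent actions of \cite{BCP,BSW,BL,BBO}, remains open.

\end{document}
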